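\documentclass[12pt]{article}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{remark}[1][Remark]
           {\medbreak\noindent \textbf{#1 \enspace}}
           {\par \medbreak}

\newcommand{\bproof}[1][Proof]
           {\medbreak\noindent \emph{#1: \enspace}}
\newcommand{\eproof}[1]
           {\hfill$\dashv$~#1  \par \medbreak}

\newcommand{\cof}{\mathop{\rm cof}\nolimits}
\newcommand{\Lim}{\mathop{\rm Lim}\nolimits}
\newcommand{\ot}{\mathop{\rm ot}\nolimits}
\newcommand{\ORD}{{\rm ORD}}
\newcommand{\cat}{{}^\frown}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\baselineskip=18pt

\title{$L[0^\#]$ Need Not Be Generically Saturated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract} Friedman proved that if $0^\#$ exists and $\ORD$ is
$\omega+\omega$-Erd\H{o}s, then every $L$-forcing with a generic has a
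periodic generic, definable in a set-generic extension of $L[0^\#]$. He
asked whether the Erd\H{o}s hypothesis can be dropped. By copying an
iterated square sequence of $V$ into a generic over $L$, we show that it
cannot:
(a) Periodicity fails in a model of ``$0^\#$ exists''.
(b) If $L[0^\#]$ has a proper class of inaccessibles, then in one of its
class-generic extensions some $L$-forcing has a generic, although it has
none in any set-generic extension of $L[0^\#]$.
\vspace{2ex}

\noindent
An inner model $M$ is \emph{generically saturated over $L$} if every class
forcing over $L$ (``$L$-forcing'') which has a generic has one definable in
a set-generic extension of $M$. Friedman \cite{sat} showed that $L[0^\#]$ has
this property if $\ORD$ is $\omega+\omega$-Erd\H{o}s. He showed too that the
generic can then be taken \emph{periodic}: the members of a periodic subclass
of the Silver indiscernibles are eventually indiscernible in the extension.
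He asked if these results need anything beyond ZFC $+$ ``$0^\#$ exists'', and
the question about saturation reappears among the open problems of
\cite{book} and \cite{handbook}. In this article we show that both results
need more. We work in G\"odel-Bernays class theory.

\begin{theorem}
\label{th:1}
Let $M$ be a countable transitive model of class theory in which $0^\#$
exists.
\begin{enumerate}
\item
If $M$ has a proper class of inaccessibles, then $M$ has a class-generic
extension in which $M$ is not generically saturated over $L$.
\item
If $M$ satisfies GCH and has a proper class of weakly compact cardinals,
then there is such an extension with the same cofinalities as $M$.
\item
If $M$ satisfies $V=L[0^\#]$, has no Mahlo cardinal and has a definable CUB
class of singular ordinals, then in $M$ some $L$-forcing has a generic but
no periodic generic.
\end{enumerate}
\end{theorem}

The hypothesis of (c) holds in $L[0^\#]$ cut off at its least inaccessible,
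if it has one, and in $L[0^\#]$ itself otherwise. So periodicity is not
provable from ``$0^\#$ exists'', if that is consistent. By (a), applied to
$M=L[0^\#]$, neither is saturation, provided that $0^\#$ is consistent with a
proper class of inaccessibles.

Our tool is the iterated square sequence of \cite{facts}, called ``dropping
along a square sequence'' in \cite{fww}: pass from a singular $\alpha$ to the
ordertype of $C_\alpha$, and repeat until a regular cardinal is reached. In
those papers the process takes place in $L$ or in a core model, and CUB
classes are forced on which it is long. We run it in $V$, on the indices of
the indiscernibles, and use its record to steer a generic over $L$. The
forcings to be steered are described in the next result.

\begin{theorem}
\label{th:2}
There are tame, cofinality-preserving, $L$-definable forcings $P^0$ and $P^1$
for which the following hold whenever $0^\#$ exists.
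\begin{enumerate}
\item
Neither has a periodic generic. If there is an inaccessible, $P^0$ has no
generic. If there is a weakly compact cardinal, $P^1$ has no generic.
\item
Suppose that $V=L[R]$ for a real $R$. If there is no inaccessible, $P^0$ has a
definable generic. If there is no Mahlo cardinal and there is a definable CUB
class of singular ordinals, $P^1$ has a definable generic.
\end{enumerate}
\end{theorem}

\begin{remark}
The closest earlier construction that I know of is in \cite{inner}. As I
recall it, Friedman assumes there that $L[0^\#]$ has no inaccessible, and
obtains by reverse Easton forcing over $L$ an inner model in which no $\kappa$
is $\kappa$-Mahlo. The forcing $P^0$ is a relative of his. The idea of making
a generic over $L$ imitate the smallness of $V$ belongs to that paper, and the
failure of periodicity in the absence of inaccessibles can be regarded as
implicit in it. I know of no earlier answer to the question about saturation.
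Unlike $P^0$, the forcing $P^1$ can have a generic in the presence of
inaccessibles, and this is what gives (b) and (c) of Theorem~\ref{th:1}.
Lemmas~\ref{lem:4} and~\ref{lem:5} below are versions of the usual devices for
building generics from $0^\#$ (see \cite{bjw}, \cite{book}).
\end{remark}

\begin{remark}[Conventions]
$I=\{i_\alpha\mid\alpha\in\ORD\}$ is the class of Silver indiscernibles, in
increasing order. About a periodic generic $G$ we use only that some CUB
subclass of $I$ is indiscernible for $\langle L[G],\in,G\rangle$. A forcing is
\emph{$\gamma$-closed} if descending sequences of length at most $\gamma$ have
lower bounds. For $C\subseteq\alpha$, $\Lim C$ is the set of limit points of
$C$ below $\alpha$.

We quote two theorems of Jensen. The first is that in $L[R]$, $R$ a real,
$\square_\nu$ holds for all $\nu$ and $\square$ holds on the singular
cardinals (see \cite{jensen}, \cite{bjw}, and \cite{cf} for this formulation).
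Thus there is a definable sequence
$\langle C_\alpha\mid\alpha\mbox{ a singular limit ordinal}\rangle$ such that:
\begin{itemize}
\item
$C_\alpha$ is CUB in $\alpha$, of ordertype less than $\alpha$. Each
$\beta\in\Lim C_\alpha$ is singular, and $C_\beta=C_\alpha\cap\beta$.
\item
If $\nu<\alpha<\nu^+$, $\nu$ a cardinal, then $C_\alpha\subseteq(\nu,\alpha)$
and $\ot C_\alpha\le\nu$.
\item
If $\alpha$ is a cardinal, then $C_\alpha$ consists of cardinals.
\end{itemize}
The second is the Coding Theorem \cite{bjw}: any model
$\langle N,A\rangle$ of ZFC has a class-generic extension $L[R]$, $R$ a real,
in which $A$ is definable, and cofinalities are preserved if $N$ satisfies
GCH.
\end{remark}

\bproof[Proof of Theorem~\ref{th:2}]
A \emph{label} for $P^0$ is a nonempty, strictly decreasing, finite sequence
of ordinals. A label for $P^1$ is a nonempty finite sequence of zeros. In
either case the nonempty initial segments of a label are labels. The letters
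$s,t,u$ range over labels, and $t\sqsubseteq s$, $t\sqsubset s$ mean that $t$
is an initial segment, respectively a proper initial segment, of $s$. We
define the two forcings together, writing $P$ for either.

In $L$, $P$ is an iteration with Easton support, nontrivial only at
inaccessible stages. Its generic gives a label to each $L$-inaccessible. Let
$\lambda$ be inaccessible, let $P_\lambda$ be the iteration below $\lambda$,
and let $G_\lambda$ be generic for it. For a label $t$ with entries less than
$\lambda$, define in $L[G_\lambda]$:
\begin{quote}
$Q^t_\lambda$ is the set of closed, bounded $c\subseteq\lambda$ such that the
label of every $L$-inaccessible in $c$ properly extends $t$. It is ordered by
end extension.
\end{quote}
At stage $\lambda$ we choose a label $s$ for $\lambda$, with entries less than
$\lambda$, and force with the finite product
$\prod_{t\sqsubseteq s}Q^t_\lambda$. That is, the iterand is the lottery sum
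of these products. It adds CUB sets $D^t_\lambda\subseteq\lambda$ for
$t\sqsubseteq s$. We identify $D^t_\lambda$ with the filter of its closed,
bounded initial segments, and write $D_\lambda$ for $D^s_\lambda$.

Suppose inductively that $P_\lambda$ preserves cofinalities, and let
$\gamma<\lambda$. The conditions in $Q^t_\lambda$ with maximum above $\gamma$
are dense, since we can always add a successor ordinal. They also form a
$\gamma$-closed set: if at most $\gamma$ of them make a chain with no last
term, then the supremum of their union is singular and may be added. So the
iterand at $\lambda$ has size $\lambda$ and has a dense $\gamma$-closed subset
for each $\gamma<\lambda$. The standard theory of reverse Easton iterations
(see \cite{book}) now gives the following.
\begin{itemize}
\item
For regular $\gamma$, $P_{\gamma+1}$ has a dense subset of size at most
$\gamma$, and in $L[G_{\gamma+1}]$ the remainder of any longer initial segment
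of the iteration has a dense $\gamma$-closed subset.
\item
Consequently cofinalities are preserved at every stage, and $P$ is tame.
\item
For Mahlo $\lambda$, $P_\lambda$ is a direct limit, has the $\lambda$-c.c.,
and may be taken to be $P\cap L_\lambda$.
\end{itemize}

We prove (a). Let $G$ be $P$-generic. Suppose that a CUB class
$J\subseteq I$ is indiscernible for $\langle L[G],\in,G\rangle$. Then all
members of $J$ have labels of the same length. But if $\lambda$ is a limit
point of $J$ of uncountable cofinality, then $D_\lambda$ contains a member of
$J$, whose label is longer than that of $\lambda$. So $G$ is not periodic.

Let $P=P^0$, and let $\rho(\lambda)<\lambda$ be the last entry of the label of
$\lambda$. As labels are strictly decreasing, $\rho(\mu)<\rho(\lambda)$ for
all $\mu\in D_\lambda\cap I$. We claim that if $\lambda\in I$ and
$\cof\lambda\ge\aleph_{\gamma+1}$, then $\rho(\lambda)\ge\gamma$. Indeed,
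$D_\lambda\cap I$ is CUB in $\lambda$, so for each $\delta<\gamma$ it contains
some $\mu$ of cofinality $\aleph_{\delta+1}$. By induction
$\rho(\lambda)>\rho(\mu)\ge\delta$, which proves the claim. An inaccessible
$\kappa$ would belong to $I$ and satisfy $\rho(\kappa)\ge\gamma$ for all
$\gamma<\kappa$. This is impossible.

Let $P=P^1$, and suppose that $\kappa$ is weakly compact. Let $S_m$ be the set
of inaccessibles below $\kappa$ whose label has length $m$. Take the least $m$
such that $S_m$ is stationary, and a CUB $C\subseteq\kappa$ disjoint from
$S_k$ for all $k<m$. By weak compactness, $S_m\cap C$ is stationary in some
inaccessible $\lambda<\kappa$. Then $\lambda\in C$, so the label of $\lambda$
has length at least $m$. Hence $D_\lambda$ is disjoint from $S_m$, a
contradiction.

We turn to (b). A \emph{guide} for $P$ assigns to each limit ordinal $\alpha$
a label $s(\alpha)$ with entries less than $\alpha$, and to each
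$t\sqsubseteq s(\alpha)$ a set $E^t_\alpha$ of limit ordinals, closed in$\alpha$, so that:

\smallskip
(G1) $E^t_\alpha$ is unbounded in $\alpha$ if $\cof\alpha>\omega$.

(G2) If $t\sqsubseteq u\sqsubseteq s(\alpha)$, then
$E^u_\alpha\subseteq E^t_\alpha$.

(G3) If $\beta\in E^t_\alpha$, then $t\sqsubset s(\beta)$ and
$E^t_\beta=E^t_\alpha\cap\beta$.

\begin{lemma}
\label{lem:3}
Under the respective hypotheses of (b), $P^0$ and $P^1$ have definable guides.
\end{lemma}

\bproof[Proof of Lemma~\ref{lem:3}]
For a singular limit ordinal $\alpha$ write $\bar\alpha=\ot C_\alpha$. The map
$\beta\mapsto\bar\beta$ is an increasing, continuous bijection from
$\Lim C_\alpha$ onto the limit ordinals below $\bar\alpha$. For a set
$E\subseteq\bar\alpha$ of limit ordinals put
\[
\alpha^*E=\{\beta\in\Lim C_\alpha\mid\bar\beta\in E\}.
\]
If $E$ is closed, or unbounded, in $\bar\alpha$, then $\alpha^*E$ has the same
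property in $\alpha$. Moreover, for $\beta\in\Lim C_\alpha$,
\[
\beta^*(E\cap\bar\beta)=(\alpha^*E)\cap\beta. \eqno(*)
\]

First consider $P^0$. As GCH holds and there is no inaccessible, every
uncountable limit cardinal is singular. Put $s(\omega)=\langle0\rangle$ and
$E^{\langle0\rangle}_\omega=\emptyset$, and continue by recursion.
\begin{itemize}
\item
Suppose that $\nu<\alpha\le\nu^+$, $\nu$ an infinite cardinal. Let
$E^{\langle\nu\rangle}_\alpha$ be the set of limit ordinals in
$(\nu,\alpha)$. If $\alpha=\nu^+$, let $s(\alpha)=\langle\nu\rangle$.
Otherwise let $s(\alpha)=\langle\nu\rangle\cat s(\bar\alpha)$, and let
$E_\alpha^{\langle\nu\rangle\cat t}=\alpha^*E^t_{\bar\alpha}$ for
$t\sqsubseteq s(\bar\alpha)$.
\item
Suppose that $\alpha$ is a singular cardinal. Let $s(\alpha)=s(\bar\alpha)$,
and let $E^t_\alpha=\alpha^*E^t_{\bar\alpha}$ for $t\sqsubseteq s(\bar\alpha)$.
\end{itemize}
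The entries of $s(\alpha)$ are less than $\alpha$. They decrease strictly,
since $\bar\alpha\le\nu$ in the first clause. Closure, (G1) and (G2) follow at
once by induction. For $E^{\langle\nu\rangle}_\alpha$ in the first clause,
(G3) is clear from the definition. For the remaining sets, let
$\beta\in\alpha^*E^t_{\bar\alpha}$. By induction $t\sqsubset s(\bar\beta)$ and
$E^t_{\bar\beta}=E^t_{\bar\alpha}\cap\bar\beta$. Also $\beta$ is singular and
falls under the same clause as $\alpha$, with the same $\nu$ in the first
clause. So (G3) follows from $(*)$.

Now consider $P^1$. We first find sets $T_\alpha$, for limit $\alpha$, such
that $T_\alpha$ is closed in $\alpha$, consists of singular limit ordinals, is
unbounded if $\cof\alpha>\omega$, and satisfies $T_\beta=T_\alpha\cap\beta$
for $\beta\in T_\alpha$.

We show by induction on $\delta$ that for each $\gamma<\delta$ this can be
done for the limit ordinals $\alpha\in(\gamma,\delta]$, with
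$T_\alpha\subseteq(\gamma,\alpha)$. Successor steps are trivial. For limit
$\delta$, choose an increasing, continuous sequence
$\langle\gamma_\xi\mid\xi\le\theta\rangle$, $\theta$ a limit ordinal, with
$\gamma_0=\gamma$ and $\gamma_\theta=\delta$, such that each $\gamma_{\xi+1}$
is a successor ordinal and $\gamma_\xi$ is singular for limit $\xi<\theta$.
For singular $\delta$ it suffices to take $\theta=\cof\delta$ and
$\gamma_1>\theta$. For regular $\delta>\omega$ we use that $\delta$ is not
Mahlo. Apply the induction hypothesis on each interval
$(\gamma_\xi,\gamma_{\xi+1}]$, and for limit $\xi\le\theta$ put
\[
T_{\gamma_\xi}=\{\gamma_\zeta\mid\zeta<\xi,\ \zeta\mbox{ a limit ordinal}\}.
\]
This completes the induction. The same step with $\ORD$ in place of $\delta$
gives the whole sequence. Here we use the given CUB class of singular
ordinals, and the canonical wellordering of $L[R]$ to make the choices.

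Let $E^{\langle0\rangle}_\alpha=T_\alpha$ for every limit $\alpha$. If
$\alpha$ is regular, let $s(\alpha)=\langle0\rangle$. If $\alpha$ is singular,
let
\[
s(\alpha)=\langle0\rangle\cat s(\bar\alpha),\qquad
E_\alpha^{\langle0\rangle\cat t}=T_\alpha\cap\alpha^*E^t_{\bar\alpha}
\quad\mbox{for }t\sqsubseteq s(\bar\alpha).
\]
So the length of $s(\alpha)$ counts the terms of
$\alpha,\bar\alpha,\bar{\bar\alpha},\ldots$; up to an additive constant it is
the function $n(\alpha)$ of \cite{facts}, computed in $V$. Closure, (G1) and
(G2) again follow by induction. For $E^{\langle0\rangle}_\alpha$, (G3) holds
because the members of $T_\alpha$ are singular and the $T_\alpha$'s cohere.
For the other sets it follows from this coherence and $(*)$, as before.
\eproof{(Lemma~\ref{lem:3})}

It remains to turn a guide into a generic. The next lemma lets us choose
generics freely, except at limits of $I$ of uncountable cofinality.

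\begin{lemma}
\label{lem:4}
Let $\lambda=i_\alpha$, where $\alpha$ is $0$, a successor, or of cofinality
$\omega$. Let $\langle\gamma_r\mid r<\omega\rangle$ be a nondecreasing
sequence of infinite ordinals below $\lambda$ whose union contains
$I\cap\lambda$. Suppose that $H$ is generic over $L$ for a forcing in
$L_{i_{\alpha+1}}$, and that the forcing $Q\in L_{i_{\alpha+1}}[H]$ has, in
$L[H]$, a dense $|\gamma_r|^L$-closed subset for every $r$. Then each
condition in $Q$ belongs to a $Q$-generic over $L[H]$.
\end{lemma}

\bproof[Proof of Lemma~\ref{lem:4}]
Let $X_r$ be the Skolem hull of
$\gamma_r\cup\{i_\alpha,\ldots,i_{\alpha+r}\}$ in $L_{i_{\alpha+r+1}}$. Then
$X_r$ belongs to $L$ and has $L$-cardinality $|\gamma_r|^L$. Each
$x\in L_{i_{\alpha+1}}$ is the value of a Skolem term at finitely many
indiscernibles. By remarkability, those above $\lambda$ can be taken to be
$i_{\alpha+1},\ldots,i_{\alpha+r}$ for some $r$. Hence
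$L_{i_{\alpha+1}}\subseteq\bigcup_rX_r$, and so every subset of $Q$ in $L[H]$
has a name in some $X_r$.

The open dense subsets of $Q$ with a name in $X_r$ form a family in $L[H]$ of
size at most $|\gamma_r|^L$. By closure, their intersection is open dense.
Starting with the given condition, meet these $\omega$ intersections one after
another.
\eproof{(Lemma~\ref{lem:4})}

\begin{lemma}
\label{lem:5}
Let $\lambda$ be a limit point of $I$, let $G_\lambda$ be $P_\lambda$-generic
over $L$, and let $u$ be a label with entries less than $\lambda$. Let
$D^t\subseteq\lambda$ for $t\sqsubseteq u$. Suppose that for unboundedly many
$i\in I\cap\lambda$, the sequence
$\langle D^t\cap i\mid t\sqsubseteq u\rangle$ is generic over $L[G_i]$ for
$\prod_{t\sqsubseteq u}Q^t_i$. Then $\langle D^t\mid t\sqsubseteq u\rangle$ is
generic over $L[G_\lambda]$ for $\prod_{t\sqsubseteq u}Q^t_\lambda$.
\end{lemma}

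\bproof[Proof of Lemma~\ref{lem:5}]
Since $Q^t_i\subseteq Q^t_\lambda$, each $D^t$ is CUB in $\lambda$ and its
closed, bounded initial segments are conditions.

Let $\Delta\in L[G_\lambda]$ be dense in the product, with name $\dot\Delta$.
Choose $i$ as in the hypothesis, above the entries of $u$ and so large that
$\dot\Delta$ is in the Skolem hull of $(I\cap i)\cup(I\setminus\lambda)$. The
order isomorphism from $I$ onto this class of indiscernibles induces an
elementary $\pi:L\to L$. It is the identity on $L_i$, sends $i$ to $\lambda$,
and has $\dot\Delta$ in its range. As $P_i\subseteq L_i$ and
$G_i\subseteq G_\lambda$, it extends to an elementary
$\pi:L[G_i]\to L[G_\lambda]$ with $\pi(G_i)=G_\lambda$.

Then $\pi(Q^t_i)=Q^t_\lambda$ for $t\sqsubseteq u$. So
$\Delta=\pi(\bar\Delta)$ for some $\bar\Delta\in L[G_i]$ which is dense in
$\prod_{t\sqsubseteq u}Q^t_i$. By hypothesis, some $c\in\bar\Delta$ is a
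sequence of initial segments of the sets $D^t\cap i$. These segments are
bounded in $i$, so $c=\pi(c)\in\Delta$.
\eproof{(Lemma~\ref{lem:5})}

Fix a guide. By recursion on $\alpha$ we build an increasing sequence of
$P_{i_\alpha+1}$-generics $G_{i_\alpha+1}$ over $L$, always making the least
choice in the wellordering of $L[R]$. For limit $\alpha$ we maintain:
\begin{quote}
$(\dagger)$ The label of $i_\alpha$ is $s(\alpha)$. If
$t\sqsubseteq s(\alpha)$ and $\beta\in E^t_\alpha$, then
$D^t_{i_\alpha}\cap i_\beta=D^t_{i_\beta}$.
\end{quote}

Write $\lambda=i_\alpha$. Suppose that $\alpha=\beta+1$. In
$L[G_{i_\beta+1}]$, the part of $P_\lambda$ above $i_\beta$ has a dense
$i_\beta$-closed subset. So Lemma~\ref{lem:4}, with $\gamma_r=i_\beta+1$,
extends $G_{i_\beta+1}$ to a generic $G_\lambda$. Give $\lambda$ the label
$\langle0\rangle$, and apply the lemma again to get a generic for
$Q^{\langle0\rangle}_\lambda$. The case $\alpha=0$ is the same, with
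$\gamma_r=\omega$.

Suppose that $\alpha$ is a limit. Let $G_\lambda$ be the union of the earlier
generics. It is generic, because $\lambda$ is Mahlo in $L$ and so each maximal
antichain of $P_\lambda$ lies in some $P_i$, $i\in I\cap\lambda$. Give
$\lambda$ the label $s(\alpha)$. Call $t\sqsubseteq s(\alpha)$ \emph{settled}
if $E^t_\alpha$ is unbounded in $\alpha$. By (G2), initial segments of settled
labels are settled. For settled $t$ put
\[
D^t_\lambda=\bigcup\{D^t_{i_\beta}\mid\beta\in E^t_\alpha\}.
\]
By (G3) each $D^t_{i_\beta}$ here is defined, and if $\beta<\beta'$ are in
$E^t_\alpha$ then $\beta\in E^t_{\beta'}$. So $(\dagger)$ at earlier stages
gives $D^t_\lambda\cap i_\beta=D^t_{i_\beta}$ for all $\beta\in E^t_\alpha$.

If there is a settled label, let $u$ be the longest. For
$\beta\in E^u_\alpha$, we have $u\sqsubset s(\beta)$ by (G3), and
$\beta\in E^t_\alpha$ for all $t\sqsubseteq u$ by (G2). Therefore
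$\langle D^t_\lambda\cap i_\beta\mid t\sqsubseteq u\rangle$ is a subsequence
of the generic chosen at stage $i_\beta$, and is itself generic over
$L[G_{i_\beta}]$. By Lemma~\ref{lem:5},
$g=\langle D^t_\lambda\mid t\sqsubseteq u\rangle$ is generic over
$L[G_\lambda]$. If there is no settled label, let $g$ be trivial.

If $s(\alpha)$ is settled, the stage is complete. Otherwise
$\cof\alpha=\omega$, by (G1). For each unsettled $t\sqsubseteq s(\alpha)$ let
\[
c_t=D^t_{i_\beta}\cup\{i_\beta\},\quad\mbox{where }\beta=\max E^t_\alpha,
\]
and let $c_t=\emptyset$ if $E^t_\alpha$ is empty. Then $c_t\in L[G_\lambda]$.
It is a condition in $Q^t_\lambda$, because the label $s(\beta)$ of $i_\beta$
properly extends $t$.

Let $Q$ be the product of the $Q^t_\lambda$ for unsettled $t$. In
$L[G_\lambda]$ it has a dense $\gamma$-closed subset for each
$\gamma<\lambda$. This remains true in $L[G_\lambda][g]$, since $g$ adds no
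sequences of length less than $\lambda$. Apply Lemma~\ref{lem:4}, with the
$\gamma_r$ cofinal in $\lambda$, to get a $Q$-generic over $L[G_\lambda][g]$
containing $\langle c_t\rangle_t$. Together with $g$ it is generic for
$\prod_{t\sqsubseteq s(\alpha)}Q^t_\lambda$. For unsettled $t$, each member of
$E^t_\alpha$ is either its maximum $\beta$ or belongs to $E^t_\beta$. As
$D^t_\lambda$ end extends $c_t$, $(\dagger)$ holds at $\alpha$.

Finally let $G=\bigcup_{i\in I}G_i$. If $\Delta$ is an $L$-definable dense
subclass of $P$, then for large $i\in I$ the set $\Delta\cap L_i$ belongs to
$L$ and is dense in $P_i$, so $G$ meets it. Thus $G$ is a definable
$P$-generic.
\eproof{(Theorem~\ref{th:2})}

Note that the generic just built also meets every dense class $\Delta$ which
is amenable to $L$. For $\Delta\cap L_i$ is dense in $P_i$ for a CUB class of
$i\in I$.

\bproof[Proof of Theorem~\ref{th:1}]
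(a) We pass to a class-generic extension $L[R]$ of $M$ with no inaccessible,
in the usual way (see \cite{book}). First add a CUB class $C$ of singular
cardinals by initial segments. Then use an Easton collapse to make every
uncountable limit cardinal belong to $C$, and apply the Coding Theorem. An
uncountable limit cardinal of $L[R]$ was one before the coding, so it is
singular.

In $L[R]$, $P^0$ has a generic by Theorem~\ref{th:2}(b). Any set-generic
extension of $M$ contains $0^\#$ and still has an inaccessible. By
Theorem~\ref{th:2}(a), applied in that extension, no $P^0$-generic is
definable there.

(b) By a reverse Easton iteration over $M$, add to each Mahlo cardinal a CUB
subset containing no regular cardinal. Then add a CUB class $C$ of singular
ordinals. In both cases the conditions are closed, bounded sets, and those
with maximum above $\gamma$ form a dense $\gamma$-closed set. So cofinalities
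and GCH are preserved. Now code the resulting model, with the predicate $C$,
by a real $R$.

Then $L[R]$ has the same cofinalities as $M$, has no Mahlo cardinal, and
defines $C$. So $P^1$ has a generic in $L[R]$. By the L\'evy-Solovay theorem,
every set-generic extension of $M$ has a weakly compact cardinal, and hence
defines no $P^1$-generic.

(c) Apply both parts of Theorem~\ref{th:2} to $P^1$, with $R=0^\#$.
\eproof{(Theorem~\ref{th:1})}

\begin{remark}[Question]
Are the inaccessibles in Theorem~\ref{th:1}(a) necessary? That is, if
$L[0^\#]$ has only boundedly many inaccessibles, must it be generically
saturated over $L$ in all of its outer models?
\end{remark}

\end{document}
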